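# A short proof of the Hamadène–Hassani theorem on multi-player Dynkin games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamadène and Hassani proved that a cyclic best-reply scheme converges to a Nash equilibrium of the $N$-player nonzero-sum Dynkin game in continuous time. We give a short proof based on one elementary inequality about a player's most recent move. The proof does not need their assumption (A4), which links the payoffs of different players, and it works for arbitrary best replies. It also gives $\varepsilon$-equilibria when the payoffs are merely right-continuous.

## 1. Introduction

Fix $T\in(0,\infty)$, an integer $N\ge2$, and a probability space with a filtration $(\mathcal F_t)_{t\le T}$ satisfying the usual conditions. Let $\mathcal T$ be the set of stopping times with values in $[0,T]$. We write $E[Z;A]$ for $E[Z1_A]$.

Player $i\in\{1,\dots,N\}$ has progressively measurable payoff processes $X^i,Q^i,Y^i$ of class (D), meaning that their values at stopping times are uniformly integrable. If the players choose $\tau_1,\dots,\tau_N\in\mathcal T$, and $\rho_i=\min_{j\ne i}\tau_j$, then player $i$ receives
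$$
J_i(\tau_1,\dots,\tau_N)=E\big[X^i_{\tau_i}1_{\{\tau_i<\rho_i\}}+Q^i_{\tau_i}1_{\{\tau_i=\rho_i\}}+Y^i_{\rho_i}1_{\{\tau_i>\rho_i\}}\big].
$$
A profile is an *$\varepsilon$-equilibrium* if no player can gain more than $\varepsilon$ by changing her own stopping time. It is a *Nash equilibrium* if this holds with $\varepsilon=0$.

The assumptions of Hamadène and Hassani [4] are the following, for every $i$.

- **(A1)** $X^i$ is right-continuous with left limits and has no negative predictable jumps.
- **(A2)** $Y^i$ is right-continuous.
- **(A3)** $X^i\le Q^i\le Y^i$.
- **(A4)** For each $\sigma\in\mathcal T$, almost surely on $\{Q^i_\sigma<Y^i_\sigma,\ \sigma<T\}$ we have $X^j_\sigma<Y^j_\sigma$ for all $j$.

### Previous results

Hamadène and Zhang [7] constructed a Nash equilibrium for two players by a decreasing best-reply scheme, under a condition of type (A4). Hamadène and Hassani [4, Theorem 4.2] extended the scheme to $N$ players and proved that, under (A1)–(A4), its limit is a Nash equilibrium. I know of no other proof of this theorem.

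The scheme has also been used in discrete time [3, 5, 6]. There, decreasing sequences of stopping times are eventually constant along each path. The main difficulty of continuous time, ties that appear only in the limit, therefore does not arise.

By a different method, Laraki and Solan [8] obtained $\varepsilon$-equilibria for two players with right-continuous payoffs. These are non-randomized when each $Q^i$ lies between $X^i$ and $Y^i$. Without an ordering assumption, three-player games may have no $\varepsilon$-equilibrium [9].

### What is new

1. We give a short proof of the theorem of [4], for the same limiting profile (Section 3). One inequality, used twice, yields both the best-reply property along the scheme and the analysis of ties.
2. Assumption (A4) is removed, and the best replies may be chosen arbitrarily (Theorem 1). This enlarges the class of games: (A4) fails, for instance, if $X^1=Y^1$ and $Q^2<Y^2$.
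3. The same proof gives non-randomized $\varepsilon$-equilibria for $N$ players with no assumption on left limits (Theorem 2).

The scheme, the auxiliary payoff $g_i$ below, and the postponed deviation in Step 3 are taken from [4, 7]. No lemma of those papers is assumed.

## 2. The scheme and the theorem

We use the elementary properties of stopping times. In particular, events comparing $\alpha,\beta\in\mathcal T$ belong to $\mathcal F_{\alpha\wedge\beta}$. We also use *pasting*: if $\alpha,\beta,m\in\mathcal T$, $C\in\mathcal F_m$ and $\gamma=\alpha1_C+\beta1_{C^c}\ge m$, then $\gamma\in\mathcal T$.

### Best replies

The values $X^i_T$ and $Y^i_T$ do not enter $J_i$, so we redefine them to have
$$X^i_T=Y^i_T=Q^i_T.$$
This can only raise $X^i_T$, so (A1)–(A3) are preserved. Put
$$
g_i(s,r)=X^i_s1_{\{s<r\}}+Y^i_r1_{\{s\ge r\}}.
$$
This is player $i$'s payoff when ties are settled in her favour. Note that $g_i(s,r)=g_i(s\wedge r,r)$ and $g_i(T,r)=Y^i_r$. The variables $g_i(\sigma,\rho)$, for $\sigma,\rho\in\mathcal T$, are uniformly integrable.

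A *best reply* of $i$ to $\rho\in\mathcal T$ is a maximizer of $\sigma\mapsto E[g_i(\sigma,\rho)]$ over $\mathcal T$. Best replies exist by the classical theorem of optimal stopping [1, 2]:

> Let $U$ be adapted, right-continuous with left limits, of class (D), and without negative predictable jumps. Then $\sigma\mapsto E[U_\sigma]$ has a maximizer in $\mathcal T$. One maximizer is the first time $U$ equals its Snell envelope.

By (A1) and (A3), this applies to
$$U_t=g_i(t,\rho)=X^i_{t\wedge\rho}+(Y^i_\rho-X^i_\rho)1_{\{t\ge\rho\}}.$$
Theorem 1 needs only the existence of a maximizer, which is proved directly in the Appendix.

### The scheme

We define profiles $(\tau^n_1,\dots,\tau^n_N)$ for $n\ge 0$, and write
$$
\rho^n_i=\min_{j\ne i}\tau^n_j,\qquad m_n=\min_j\tau^n_j .
$$
Start from $\tau^0_1=\dots=\tau^0_N=T$. Turn $n\ge1$ belongs to the player $i\equiv n \pmod N$. She chooses any best reply $\mu_n$ to $\rho^{n-1}_i$ and adopts it where it is strictly earlier than every current time:
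$$
\tau^n_i=\begin{cases}\mu_n&\text{on } M_n:=\{\mu_n<m_{n-1}\},\\ \tau^{n-1}_i&\text{elsewhere.}\end{cases}\tag{1}
$$
The other players keep their times. On $M_n$ we say that $i$ *moves* at turn $n$. We may assume $\mu_n\le\rho_i^{n-1}$, because $\mu_n\wedge\rho_i^{n-1}$ is also a best reply and gives the same update.

We have $m_n=m_{n-1}\wedge\mu_n$ and $M_n\in\mathcal F_{m_n}$, so every $\tau^n_i$ is a stopping time by pasting. The sequences are nonincreasing, and their limits
$$
\tau_i^*=\lim_n\tau^n_i,\qquad \rho_i^*=\lim_n\rho^n_i=\min_{j\ne i}\tau_j^*
$$
are stopping times because the filtration is right-continuous.

**Theorem 1.** *Assume (A1)–(A3). For every choice of the best replies $\mu_n$, the profile $(\tau_1^*,\dots,\tau_N^*)$ is a Nash equilibrium.*

**This contains the theorem of [4].** The scheme there has the same starting profile and the same order of play; its step $N+n$ is our turn $n$. A player $i$ with current time $\tau$, facing $\rho$, takes as her best reply the first time $\mu$ at which $g_i(\cdot,\rho)$ equals its Snell envelope. She then replaces $\tau$ by
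$$
(\mu\wedge\tau)1_{\{\mu\wedge\tau<\rho\}}+\tau1_{\{\mu\wedge\tau\ge\rho\}}.
$$
This equals $\mu$ if $\mu<\tau\wedge\rho$, and $\tau$ otherwise, which is rule (1). For this choice of best replies, $(\tau_i^*)$ is therefore exactly the profile $(T_i^*)$ of [4].

## 3. Proof of Theorem 1

Each move puts the mover strictly ahead of everybody else. Hence, along every path:

> **(L)** If $m_n<T$, then exactly one player $j$ has $\tau^n_j=m_n$, namely the one who moved most recently.

Fix a player $i$ and drop her index from $X,Q,Y,g,\tau^n,\rho^n,\tau^*,\rho^*$.

Let $\eta^n$ be *the time she was replying to when she last moved*. Formally, $\eta^0=T$. If turn $n$ is hers, then $\eta^n=\rho^{n-1}$ on $M_n$. In all other cases $\eta^n=\eta^{n-1}$. Since $\eta^n\ge\tau^n\ge m_n$, pasting shows that $\eta^n\in\mathcal T$.

The following lemma says that, against $\eta^n$, she gains nothing by waiting beyond $\tau^n$.

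**Lemma (last-move inequality).** *Let $n\ge0$ and $A\in\mathcal F_{m_n}$. If $\sigma\in\mathcal T$ satisfies $\sigma\ge\tau^n$ on $A$, then*
$$
E[g(\sigma,\eta^n);A]\le E[X_{\tau^n};A].\tag{2}
$$

*Proof.* For $n=0$ both sides equal $E[Q_T;A]$. Let $n\ge1$, and note that $\mathcal F_{m_n}\subset\mathcal F_{m_{n-1}}$. If turn $n$ is not hers, (2) is the induction hypothesis.

If it is hers, the induction hypothesis gives (2) with $A\setminus M_n$ in place of $A$. For the remaining part $C=A\cap M_n$, compare the best reply $\mu_n$ with the stopping time $\sigma1_C+\mu_n1_{C^c}$. This gives
$$
E[g(\sigma,\rho^{n-1});C]\le E[g(\mu_n,\rho^{n-1});C].
$$
On $C$ we have $\tau^n=\mu_n<\rho^{n-1}=\eta^n$, so this is (2) with $C$ in place of $A$. Add the two inequalities. ∎

**Step 1. If turn $n$ is hers, then $\tau^n$ is a best reply to $\rho^n$.**

Let $A=\{m_{n-1}<\mu_n\}\in\mathcal F_{m_{n-1}}$. Since $\mu_n\le\rho^{n-1}$, on $A$ we have
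$$m_n=m_{n-1}=\tau^{n-1}<\rho^{n-1}.$$
By (L), on $A$ nobody has moved since her last move, so $\eta^{n-1}=\rho^{n-1}$ there. The lemma, at index $n-1$ with $\sigma=\mu_n$, gives
$$
E[g(\mu_n,\rho^{n-1});A]\le E[X_{\tau^{n-1}};A]=E[g(m_n,\rho^{n-1});A].
$$
Outside $A$ we have $m_n=\mu_n$. Thus $m_n$ is a best reply to $\rho^{n-1}=\rho^n$. Since $m_n=\tau^n\wedge\rho^n$, so is $\tau^n$.

**Step 2. Almost surely on $\{\tau^*=\rho^*\}$, we have $X_{\tau^*}=Q_{\tau^*}=Y_{\tau^*}$.**

At time $T$ this is our normalization. So consider $B=\{\tau^*=\rho^*<T\}$. This event belongs to $\mathcal F_{\tau^*\wedge\rho^*}$, hence to every $\mathcal F_{m_n}$. The lemma with $\sigma=T$ gives
$$
E[Y_{\eta^n};B]\le E[X_{\tau^n};B].\tag{3}
$$

On every path in $B$ she moves infinitely often. Otherwise $\tau^n=\tau^*$ for some $n$, so $m_n$ already equals its limit $\tau^*\wedge\rho^*=\tau^*$. Each move strictly lowers the minimum, so nobody moves after turn $n$. Then $\tau^n=\rho^n<T$, contradicting (L).

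It follows that $\eta^n\downarrow\rho^*=\tau^*$ on $B$. Let $n\to\infty$ in (3). Right-continuity and uniform integrability give $E[Y_{\tau^*};B]\le E[X_{\tau^*};B]$. Since $X\le Q\le Y$, the claim follows.

**Step 3. Passage to the limit.**

Let $\sigma\in\mathcal T$. Let $\hat\sigma$ be the stopping time equal to $\sigma$ on $\{\sigma<\rho^*\}$ and to $T$ elsewhere. By right-continuity, almost surely
$$
g(\hat\sigma,\rho^n)=X_\sigma1_{\{\sigma<\rho^*\}}+Y_{\rho^n}1_{\{\sigma\ge\rho^*\}}\longrightarrow g(\sigma,\rho^*).
$$
Also $g(\tau^n,\rho^n)\to g(\tau^*,\rho^*)$ almost surely. Indeed, where $\tau^*\ne\rho^*$, the times $\tau^n$ and $\rho^n$ are eventually in the same order as their limits. Where $\tau^*=\rho^*$, the two possible values $X_{\tau^n}$ and $Y_{\rho^n}$ have the same limit by Step 2.

By Step 1, $E[g(\hat\sigma,\rho^n)]\le E[g(\tau^n,\rho^n)]$ at each of her turns. Passing to the limit by uniform integrability gives the middle inequality in
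$$
J_i(\tau_1^*,\dots,\tau_{i-1}^*,\sigma,\tau_{i+1}^*,\dots,\tau_N^*)
\le E[g(\sigma,\rho^*)]\le E[g(\tau^*,\rho^*)]=J_i(\tau_1^*,\dots,\tau_N^*).
$$
The first inequality holds because $Q\le Y$, and the final equality holds by Step 2. Since $i$ and $\sigma$ were arbitrary, Theorem 1 is proved. ∎

## 4. Merely right-continuous payoffs

Left limits and the jump condition in (A1) were used only to obtain exact best replies. Approximate best replies always exist.

**Theorem 2.** *Assume that all $X^i$ and $Y^i$ are right-continuous and that (A3) holds. Then for every $\varepsilon>0$ there is an $\varepsilon$-equilibrium in $\mathcal T^N$.*

*Proof.* Let $\delta_n=\varepsilon2^{-n-1}$ and $s_n=\delta_1+\dots+\delta_n\le\varepsilon/2$, with $s_0=0$. Run the scheme with replies $\mu_n$ whose expected payoff is within $\delta_n$ of the supremum. All pathwise statements about moves are unchanged. The estimates change as follows.

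- In the lemma, the comparison on $C$ costs $\delta_n$. By induction, (2) holds with $s_n$ added to its right side.
- In Step 1, $\tau^n$ is then a best reply to $\rho^n$ up to an error $s_{n-1}+\delta_n\le\varepsilon/2$.
- Step 2 gives $E[Y_{\tau^*}-X_{\tau^*};B]\le\varepsilon/2$.
- In Step 3, the inequality $X\le Y$ still gives $\limsup_n g(\tau^n,\rho^n)\le g(\tau^*,\rho^*)$.

By Fatou's lemma for uniformly integrable sequences, for every $\sigma\in\mathcal T$,
$$
E[g(\sigma,\rho^*)]\le E[g(\tau^*,\rho^*)]+\frac\varepsilon2
=J_i(\tau_1^*,\dots,\tau_N^*)+E[Y_{\tau^*}-Q_{\tau^*};B]+\frac\varepsilon2 .
$$
Since $X\le Q$, the right side is at most $J_i(\tau_1^*,\dots,\tau_N^*)+\varepsilon$. Since $Q\le Y$, the left side is at least her payoff from deviating to $\sigma$. ∎

## 5. Comparison with the original proof

The proofs in [4, 7] pass to the limit before understanding ties. This produces correction terms, which are then removed by transferring information from one player to another through (A4). Recording $\eta^n$ lets us treat ties first, using only the payoffs of the player concerned, so no correction terms arise.

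| Task | In [4] | Here |
|---|---|---|
| The updated time is a best reply | Proposition 3.1, Corollary 3.2, Lemma 4.1: a minimal counterexample, a backward pass through the players, and localization of Snell envelopes | (2) with $\sigma=\mu_n$ |
| Ties cost nothing | Lemma 4.3(i), Proposition 4.1: a sum over coalitions, nested inductions, a five-term truncation, and (A4) | (2) with $\sigma=T$ |
| Passage to the limit | Lemma 4.2, Corollary 4.1, Lemma 4.3(ii): limits with correction terms | Two almost sure limits |

The absence of ties at finite stages, which is part of (L), also appears in [7, Lemma 3.2] and [6, Proposition 3.2]. Writing the update in the form (1) makes it immediate.

## Appendix. Existence of an optimal stopping time

We prove the classical existence statement of Section 2 by a standard lattice argument, for which no novelty is claimed. With it, Theorem 1 uses no martingale theory.

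Let $U$ be as in that statement, and put $d(\sigma)=\sup_{\nu\in\mathcal T}E[U_\nu]-E[U_\sigma]\ge0$. Since $U_{\alpha\vee\beta}+U_{\alpha\wedge\beta}=U_\alpha+U_\beta$, we have
$$d(\alpha\vee\beta)\le d(\alpha)+d(\beta).$$

If $\nu_l\downarrow\nu$ in $\mathcal T$, then $U_{\nu_l}\to U_\nu$. If $\nu_l\uparrow\nu$, the sequence is eventually constant outside $D=\{\nu_l<\nu\text{ for all }l\}$. The time equal to $\nu$ on $D$ and to $\infty$ elsewhere is predictable, so $U_{\nu_l}\to U_{\nu-}\le U_\nu$ almost surely on $D$. In both cases, uniform integrability gives $d(\nu)\le\lim_l d(\nu_l)$.

Choose $\sigma_k\in\mathcal T$ with $d(\sigma_k)\le2^{-k}$. Then $d(\sigma_k\vee\dots\vee\sigma_l)\le2^{1-k}$ for $l\ge k$. Letting $l\to\infty$ and then $k\to\infty$ gives $d(\limsup_k\sigma_k)=0$. ∎
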